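\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Hp}{\mathsf{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title[Hyperk\"ahler Metrics on Symplectic Groupoids]{Hyperk\"ahler Metrics
on Holomorphic Symplectic Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a holomorphic symplectic groupoid over a compact K\"ahler
manifold of any dimension carries a hyperk\"ahler metric near its units,
inducing any prescribed real-analytic K\"ahler metric on the base. This was
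known for the zero Poisson structure (Feix, Kaledin) and for surfaces
(Mayrand). The proof rests on an equation of Fedosov type whose curvature, by
the hard Lefschetz theorem, is exactly quadratic in the twistor parameter. The
conclusion also holds for metrics with a global potential, and hence over Stein
manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic symplectic groupoid over a complex Poisson manifold $X$ is a
holomorphic symplectic manifold $\Sigma$ with a compatible groupoid structure
whose units form a Lagrangian copy of $X$. The notion of a symplectic groupoid
is due to Karasev, Weinstein, and Zakrzewski (see \cite{CDW}), and a local
holomorphic one exists over every holomorphic Poisson manifold \cite{LSX},
\cite{BX}. The groupoid of the zero Poisson structure is $T^*X$. Feix
\cite{Feix} and Kaledin \cite{Kal} proved that every real-analytic K\"ahler
metric on $X$ extends to a hyperk\"ahler metric near the zero section of $T^*X$.
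The groupoid of a linear Poisson structure is the cotangent bundle of a complex
Lie group, which is hyperk\"ahler for reductive groups by a theorem of
Kronheimer \cite{Kr}. The problem of extending the Feix--Kaledin theorem to
arbitrary Poisson structures, where the circle action on the fibres is no longer
available, was taken up by Mayrand \cite{May}. He reduced it to finding a
deformation of the symplectic form of $\Sigma$ whose restriction to $X$ is linear
in the parameter. He obtained deformations of $\Sigma$ from pairs of Hitchin's
deformations \cite{Hit} of $X$, and found a suitable pair when $X$ is a compact
K\"ahler surface. The case of higher dimension was left open, and we know of no
later progress on it.

We solve this problem in all dimensions. If $X$ is compact, then for every
holomorphic Poisson structure, every real-analytic K\"ahler form on $X$ extends
to a hyperk\"ahler structure near the units of the groupoid
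(Theorem~\ref{T:main}). The inversion of the groupoid is an isometry, and $X$ is
totally geodesic. The same is true on a noncompact manifold for K\"ahler forms
with a global potential (Theorem~\ref{T:stein}). In particular, every
holomorphic Poisson manifold which is compact K\"ahler or Stein has a
hyperk\"ahler symplectic realization.

The proof resembles Karabegov's construction of formal symplectic
groupoids \cite{Kar}. There a nonlinear connection is found by Fedosov's
recursion \cite{Fed} from a single ``Fundamental Equation''. Its curvature is
only required to act trivially, and the Poisson tensor is never inverted. The
source and the target are obtained by evaluating this one solution at two
opposite points, and the difference of the two values is made linear by a change
of variables. A similar pattern appears here, with the twistor parameter $\zeta$ in place of
the fibre variable. Our Fundamental Equation is a form of Hitchin's equation,
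which was also studied in \cite{FM} and \cite{Gu} (see also \cite{Go}). The
pull-back by the source and the target and the use of twistor lines are taken
from \cite{May}, which builds on \cite{Feix} and \cite{HKLR}.

Two steps are new. The change of variables is performed on the complexification
of $X$. It shows that the restricted form has to be linear in $\zeta$ only in
cohomology. This leaves infinitely many obstructions in $H^2(X,\mathcal O_X)$,
the odd Taylor coefficients of the curvature. We show that all coefficients of
order greater than two vanish (Theorem~\ref{T:curv}). The argument applies the
hard Lefschetz theorem to the endomorphisms of the cohomology of $X$, in the
spirit of Deligne's degeneration criterion \cite{Del}.

As in the Feix--Kaledin theorem, the metrics are defined only near $X$, and
nothing is claimed about completeness. We do not decide the case of a noncompact
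base without a global potential.

\section{Holomorphic Symplectic Groupoids}

Let $X$ be a complex manifold of dimension $n$ with a holomorphic Poisson tensor
$\sigma$. In holomorphic coordinates $\{z^i\}$ the bracket is
$\{f,g\}=\sigma^{ij}\p_if\,\p_jg$, where $\p_i=\p/\p z^i$. We write $A^{p,q}$
for the smooth forms of type $(p,q)$ on $X$ and $A$ for their direct sum. The
contraction
\[
 \iota_\sigma=\tfrac12\sigma^{ij}\iota(\p_j)\iota(\p_i):A^{p,q}\to A^{p-2,q}
\]
satisfies $\iota_\sigma(dz^i\wedge dz^j)=\sigma^{ij}$. It commutes with $\bp$
and with multiplication by forms of type $(0,q)$.

Let $(\Sigma,\Omega)$ be a holomorphic symplectic manifold of dimension $2n$. Its
Poisson tensor $\pi$ is normalized by $\{q^j,p_k\}=\delta^j_k$ for
$\Omega=dp_j\wedge dq^j$. The rank of a complex 2-form on $\Sigma$ will mean its
rank on the complexified tangent space, which has dimension $4n$.

\begin{lemma}\label{L:rank}
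Let $B$ be a form of type $(1,1)$ and $C$ a form of type $(0,2)$ on $\Sigma$. The
form $\Omega+B+C$ has rank $2n$ if and only if $C=\frac12\iota_\pi(B^2)$.
\end{lemma}

\begin{proof}
In Darboux coordinates write $B=dp_j\wedge a^j+dq^j\wedge b_j$, where $a^j,b_j$
have type $(0,1)$. Then $\frac12\iota_\pi(B^2)=a^j\wedge b_j$ and
\[
 \Omega+B+C=(dp_j-b_j)\wedge(dq^j+a^j)+(C-a^j\wedge b_j).
\]
The forms $dp_j-b_j$ and $dq^j+a^j$, together with a basis of the
$(0,1)$-forms, make up a coframe. So the rank is $2n$ plus the rank of
$C-a^j\wedge b_j$.
\end{proof}

Suppose that $\Sigma$ is a holomorphic symplectic groupoid over $(X,\sigma)$,
possibly a local one. We will use only the following properties, which hold near
the units. The units form a closed complex Lagrangian submanifold
$X\subset\Sigma$. The source and the target $s,t:\Sigma\to X$ are holomorphic
retractions, and for local holomorphic functions $f,g$ on $X$
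\begin{equation}\label{E:dual}
\begin{gathered}
 \{s^*f,s^*g\}=s^*\{f,g\},\qquad \{t^*f,t^*g\}=-t^*\{f,g\},\\
 \{s^*f,t^*g\}=0.
\end{gathered}
\end{equation}
The inversion $\epsilon$ is a holomorphic involution which fixes $X$ pointwise,
exchanges $s$ and $t$, and satisfies $\epsilon^*\Omega=-\Omega$.

We call a 2-form on $X$ {\it admissible} if it equals
$\varphi+\frac12\iota_\sigma(\varphi^2)$ for some $\varphi\in A^{1,1}$.

\begin{lemma}\label{L:pair}
If $\beta_1$ and $\beta_2$ are admissible, then $\Omega+s^*\beta_1-t^*\beta_2$
has rank $2n$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\varphi_2$ be their components of type $(1,1)$. By
(\ref{E:dual}),
\[
 \iota_\pi\big((s^*\varphi_1-t^*\varphi_2)^2\big)
 =s^*\iota_\sigma(\varphi_1^2)-t^*\iota_\sigma(\varphi_2^2),
\]
so Lemma \ref{L:rank} applies.
\end{proof}

Let $X$ be any closed complex Lagrangian submanifold of $(\Sigma,\Omega)$ and
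$\omega$ a K\"ahler form on $X$. By a {\it hyperk\"ahler extension} of $\omega$
we mean a Riemannian hyperk\"ahler structure $(g,I,J,K)$ on a neighborhood of $X$
such that $I$ is the given complex structure and the three K\"ahler forms satisfy
\[
 \omega_J+i\omega_K=\Omega,\qquad \omega_I|_X=\omega.
\]
Such extensions are recognized by a standard criterion (cf.\ \cite{HKLR}).

\begin{lemma}\label{L:hk}
Let $\omega_I$ be a closed real 2-form near $X$ with $\omega_I|_X=\omega$.
Suppose that $\Omega+2\zeta\omega_I-\zeta^2\bar\Omega$ has rank at most $2n$ for
all $\zeta\in\C$. Then $\omega_I$ defines a hyperk\"ahler extension of $\omega$.
\end{lemma}

\begin{proof}
For small $\zeta$ the $(2,0)$-block of the matrix of this form is invertible, so
its Schur complement vanishes. The term of first order in $\zeta$ gives
$\omega_I^{0,2}=0$. Since $\omega_I$ is real, it has type $(1,1)$. In holomorphic
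coordinates on $\Sigma$ write
\[
 \omega_I=\tfrac i2h_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad
 \Omega=\tfrac12\Omega_{jk}\,dz^j\wedge dz^k.
\]
The term of second order is the matrix identity
$h^T\Omega^{-1}h=-\bar\Omega$. In particular, the Hermitian matrix $h$ is
invertible. Identify real tangent vectors with their $(1,0)$-components and set
\[
 g(u,v)=\Real(u^Th\bar v),\qquad Ju=-\bar h^{-1}\bar\Omega\bar u,\qquad K=IJ.
\]
Then $JI=-IJ$ and $J^2=\bar h^{-1}\bar\Omega h^{-1}\Omega=-1$. The forms
$g(I\cdot,\cdot)$, $g(J\cdot,\cdot)$, $g(K\cdot,\cdot)$ are $\omega_I$,
$\Real\Omega$, $\Imag\Omega$. Hence $J$ preserves $g$.

The form $g$ is positive on $TX$, and therefore on $J(TX)$. These two spaces are
orthogonal because $\Omega|_X=0$. Thus $g$ is positive definite along $X$, and
hence near $X$. The three 2-forms are closed, so the structure is hyperk\"ahler
by \cite[Lemma 6.8]{Hit87}.
\end{proof}

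\section{The Fundamental Equation}

From now on $\omega$ is a real-analytic K\"ahler form on $X$. An {\it analytic
family} of forms on $X$ or on $\Sigma$ will mean a form depending on a parameter
$\zeta\in\C$ which is defined on a neighborhood of $X\times\{0\}$, is jointly
real analytic, and is holomorphic in $\zeta$. The differentials $d,\p,\bp$ do not
act on $\zeta$.

The Poisson bracket extends to $A^{0,\bullet}$ by the formula
$\{f,g\}=\sigma^{ij}\p_if\wedge\p_jg$, where $\p_i$ acts on the coefficients.
This is a graded Lie bracket, and $\bp$ is a derivation of it. A form
$f\in A^{0,1}$ defines a nonlinear partial connection $\bp+\{f,\cdot\}$. Its
curvature $\rho$ satisfies the Bianchi identity:
\begin{equation}\label{E:bianchi}
 \rho=\bp f+\tfrac12\{f,f\},\qquad \bp\rho+\{f,\rho\}=0.
\end{equation}
For the connection to be flat it is enough that $\rho$ be central. A closed form
of type $(0,2)$ has antiholomorphic coefficients, so it is central for every
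$\sigma$.

Locally $\omega=\p\bp k$ for some function $k$. Consider the local connection
forms $f=\zeta\bp k+a$, where $a\in A^{0,1}$ is global. The form
$\varphi=\p f=\zeta\omega+\p a$ is global, and
$\iota_\sigma(\varphi^2)=-\{f,f\}$. Therefore the curvature is the global form
\[
 \rho=\bp a-\tfrac12\iota_\sigma(\varphi^2).
\]
The {\it Fundamental Equation} requires it to be closed:
\begin{equation}\label{E:fund}
 \bp a+\kappa=\tfrac12\iota_\sigma\big((\zeta\omega+\p a)^2\big),\qquad
 d\kappa=0.
\end{equation}
A {\it solution} is a pair of analytic families $a(\zeta)\in A^{0,1}$ and
$\kappa(\zeta)\in A^{0,2}$ satisfying (\ref{E:fund}), with $a=O(\zeta^2)$. We
refer to $\kappa=-\rho$ as the {\it curvature} of the solution. Every solution
gives a family of closed admissible forms
\begin{equation}\label{E:beta}
 \beta(\zeta)=\varphi+\tfrac12\iota_\sigma(\varphi^2)=\zeta\omega+da+\kappa.
\end{equation}

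Let $X$ be compact. Denote by $\Hp$ the harmonic projection and by $G$ the Green
operator of the Laplacian $\Box=\bp\bp^*+\bp^*\bp$ of $\omega$. The operator
$\chi=\bp^*G$ takes the place of Fedosov's homotopy:
\begin{equation}\label{E:homotopy}
 \bp\chi+\chi\bp=1-\Hp,\qquad \chi^2=0,\qquad \p\chi+\chi\p=0.
\end{equation}
The last relation is a K\"ahler identity. A form of type $(0,2)$ on $X$ is closed
if and only if it is harmonic. We call a solution {\it normalized} if
$a\in\im\bp^*$. The following statement is essentially Hitchin's theorem
\cite{Hit}. We prove it in the form that we need.

\begin{theorem}\label{T:exist}
If $X$ is compact, the Fundamental Equation has a unique normalized solution.
\end{theorem}

\begin{proof}
Applying $\chi$ and $\Hp$ to (\ref{E:fund}), we see that a normalized solution
satisfies
\begin{equation}\label{E:fixed}
 a=\tfrac12\chi\,\iota_\sigma(\varphi^2),\qquad
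 \kappa=\tfrac12\Hp\,\iota_\sigma(\varphi^2).
\end{equation}
This determines the Taylor coefficients of $a$ recursively:
\[
 a_j=\tfrac12\sum_{l=1}^{j-1}\chi\,\iota_\sigma(\varphi_l\wedge\varphi_{j-l}),
 \qquad \varphi_1=\omega,\quad \varphi_l=\p a_l\ \ (l\ge2).
\]
Uniqueness follows.

The operator $\chi$ maps the H\"older space $C^{1,\alpha}$ continuously to
$C^{2,\alpha}$. By the implicit function theorem,(\ref{E:fixed}) has a solution $a=O(\zeta^2)$ which is a holomorphic
$C^{2,\alpha}$-valued function of small $\zeta$. As a function of the point of
$X$ and of $\zeta$, it satisfies
\[
 (\Box-\p_\zeta\p_{\bar\zeta})\,a
 =\tfrac12\bp^*\iota_\sigma\big((\zeta\omega+\p a)^2\big).
\]
This quasilinear system has real-analytic coefficients. It is elliptic for small
$\zeta$, because the second derivatives on the right enter with coefficients
$O(\zeta)$. Hence $a$ is real analytic \cite{Mor}.

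It remains to check (\ref{E:fund}). By (\ref{E:homotopy}) and (\ref{E:fixed}),
the form $R=\rho+\kappa$ lies in $\im\bp^*$. Since $\kappa$ is closed and
central, (\ref{E:bianchi}) gives $\bp R=-\{f,R\}$. As $f=O(\zeta)$, the first
nonzero Taylor coefficient of $R$ would be $\bp$-closed and would lie in
$\im\bp^*$, which is impossible. So $R=0$. This is (\ref{E:fund}), and it also
shows that $\kappa$ is real analytic.
\end{proof}

\section{The curvature of the normalized solution}

In this section $X$ is compact and connected. We regard
$a,\kappa,\varphi,\beta$ as formal power series in $\zeta$, and write
$\kappa=\sum_{j\ge2}\zeta^j\kappa_j$. Our aim is to show that only $\kappa_2$
can be nonzero. We abbreviate $\iota_\sigma$ to $\iota$ and denote the operator
of left multiplication by a form by the same letter as the form. The space
$H=H^\bullet(X,\C)$ is identified with the harmonic forms. Recall that a
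$\p$-closed form is the sum of its harmonic part and a $\p$-exact form, and that
$\Hp\p=0$.

The Koszul operator $\delta=\p\iota-\iota\p$ has type $(-1,0)$. It commutes with
$\iota$ by the Jacobi identity \cite{Kos}. Hence
\begin{equation}\label{E:koszul}
 e^{-\iota}\,d\,e^{\iota}=\p+D_0,\qquad\mbox{where } D_0=\bp+\delta.
\end{equation}
Squaring and comparing types, we find that $D_0^2=0$ and that $D_0$ anticommutes
with $\p$.

The commutator $\mu=[\iota,\varphi]$ is a derivation of type $(-1,1)$, and
$\mu=O(\zeta)$. We have $[\mu,\varphi]=\iota(\varphi^2)$. This is a form of type
$(0,2)$, so it commutes with $\iota$, $\mu$, and $\varphi$. With $\nu=\iota+\mu$
it follows that
\begin{equation}\label{E:wick}
 e^{-\varphi}\iota\,e^{\varphi}=\nu+\tfrac12\iota(\varphi^2),\qquad
 e^{\iota}e^{\varphi}=e^{\beta}e^{\nu}.
\end{equation}
The operator $e^\varphi$ commutes with $\p$. The $(1,2)$-component of the
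equation $d\beta=0$ reads $\bp\varphi+\frac12\p\iota(\varphi^2)=0$. Therefore
\begin{equation}\label{E:Dzeta}
 D_\zeta:=e^{-\varphi}D_0\,e^{\varphi}=\bp+[\p,\nu].
\end{equation}
In particular, $D_\zeta^2=0$, and $D_\zeta=\bp+\p\nu$ on $\ker\p$. The point of
these formulas is that $\nu$ does not raise the degree of forms.

\begin{lemma}\label{L:lift}
(a) For a harmonic form $\alpha$ of degree $p$ there is a series
$\xi\in A[[\zeta]]$, whose components have degrees $p,p-2,\dots$, such that
$\xi-\alpha\in\im\p$ and $D_\zeta\xi=0$. At $\zeta=0$ its component of degree $p$
is $\alpha$.

(b) The complex $(\im\p,D_0)$ is acyclic.
\end{lemma}

\begin{proof}
(a) The operator $\chi\p\iota$ has degree $-2$, while $\chi\p\mu$ has degree $0$
and is $O(\zeta)$. So $1+\chi\p\nu$ is invertible on $A[[\zeta]]$, and
$\xi=(1+\chi\p\nu)^{-1}\alpha$ has components of the stated degrees. We have
$\xi-\alpha=\p\chi\nu\xi\in\im\p$. By (\ref{E:homotopy}), the form
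\[
 R=D_\zeta\xi=-\bp\chi\p\nu\xi+\p\nu\xi=\chi\bp\p\nu\xi
\]
lies in $\im\p$ and satisfies $\chi R=0$. Hence $R=\chi\bp R$. On the other hand,
$D_\zeta R=0$ means that $\bp R=-\p\nu R$. Thus $(1+\chi\p\nu)R=0$, and $R=0$.

(b) The operators $\bp,\delta,\chi$ preserve $\im\p$. On this space
\[
 D_0\chi+\chi D_0=1+(\delta\chi+\chi\delta).
\]
The right-hand side is invertible, since $\delta\chi+\chi\delta$ has degree $-2$.
So an automorphism of the complex is homotopic to zero.
\end{proof}

Let $Z=\ker\p\cap\ker D_0\subset A$. By (\ref{E:koszul}), the form $e^\iota\xi$
is closed for $\xi\in Z$. Define a linear operator $U$ on $H$ by
\begin{equation}\label{E:U}
 U(\Hp\xi)=[e^\iota\xi],\qquad \xi\in Z.
\end{equation}
The map $\Hp:Z\to H$ is onto by Lemma \ref{L:lift}(a) at $\zeta=0$. If $\xi\in Z$
and $\Hp\xi=0$, then $\xi\in\im\p$. By Lemma \ref{L:lift}(b), $\xi=D_0\xi'$ with
$\xi'\in\im\p$, and then $e^\iota\xi=d(e^\iota\xi')$. So $U$ is well defined.

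Part (a) also shows that $U-1$ is a sum of operators of negative even degree.
Consequently
\[
 U=\exp(m_1+m_2+\dots),\qquad m_j\in\End(H),\quad \deg m_j=-2j.
\]
Multiplication by a closed form of type $(0,2)$ commutes with $\p$, $\bp$, and
$\iota$, and therefore with $U$. In particular, $U$ commutes with $\kappa$.
Let $L$ be the operator of multiplication by $[\omega]$.

\begin{proposition}\label{P:degree}
The operator $U_\zeta=e^{-\kappa}e^{-\zeta L}\,U\,e^{\zeta L}$ on $H[[\zeta]]$
does not raise the degree.
\end{proposition}

\begin{proof}
Take $\alpha$ and $\xi$ as in Lemma \ref{L:lift}(a). By (\ref{E:Dzeta}),
$e^\varphi\xi\in Z[[\zeta]]$. This form differs from the harmonic form
$e^{\zeta\omega}\alpha$ by a $\p$-exact one. Formulas (\ref{E:U}) and
(\ref{E:wick}) give
\[
 U(e^{\zeta L}\alpha)=[e^\iota e^\varphi\xi]=[e^\beta e^\nu\xi].
\]
The form $e^\beta$ is closed and invertible, so $e^\nu\xi$ is closed. By
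(\ref{E:beta}), $[\beta]=\zeta[\omega]+[\kappa]$. Hence
$U_\zeta\alpha=[e^\nu\xi]$, and all components of $e^\nu\xi$ have degree at most
$p$.
\end{proof}

Since $\kappa$ is nilpotent and commutes with $L$ and $U$, the operator $U_\zeta$
is unipotent, and
\[
 \log U_\zeta=e^{-\zeta\ad L}(m_1+m_2+\dots)-\kappa.
\]
The left-hand side is a polynomial in $U_\zeta$, so it does not raise the degree
either. The operator $(\ad L)^im_j$ has degree $2(i-j)$, and $\kappa_i$ has
degree $2$. In the coefficient of $\zeta^i$, the components of degree at least
four and of degree two therefore give
\begin{equation}\label{E:ad}
 (\ad L)^im_j=0\quad(i\ge j+2),\qquad
 \kappa_i=\frac{(-1)^i}{i!}(\ad L)^im_{i-1}.
\end{equation}

By the hard Lefschetz theorem, $L$ is the raising operator of a representation of
$\mathfrak{sl}_2$ on $H$ in which $H^p$ has weight $p-n$. In the induced
representation on $\End(H)$, the weight of an operator is its degree. Hence
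$(\ad L)^{2j}$ is injective on the operators of degree $-2j$. If $j\ge2$, then
$2j\ge j+2$, and the first formula in (\ref{E:ad}) forces $m_j=0$. By the second
formula, multiplication by $\kappa_i$ is zero on $H$ for $i\ge3$. Applying it to
$1\in H^0$, we find that the harmonic form $\kappa_i$ vanishes. Together with
(\ref{E:fixed}), this proves the following.

\begin{theorem}\label{T:curv}
On a compact K\"ahler manifold the curvature of the normalized solution is
\[
 \kappa(\zeta)=\tfrac12\,\zeta^2\,\Hp\,\iota_\sigma(\omega^2).
\]
In particular, it is an even function of $\zeta$.
\end{theorem}

\section{Lifting points to twistor lines}\label{S:twistor}

In this section $X$ is any closed complex Lagrangian submanifold of
$(\Sigma,\Omega)$, not necessarily compact. Suppose that $\Omega_\zeta$ is an
analytic family of closed 2-forms of rank $2n$ on $\Sigma$, and that
$\gamma_\zeta$ is an analytic family of complex 1-forms on $X$, such that
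\begin{equation}\label{E:data}
 \Omega_0=\Omega,\qquad \gamma_0=0,\qquad
 \Omega_\zeta|_X=2\zeta(\omega+d\gamma_\zeta).
\end{equation}
We will construct a hyperk\"ahler extension of $\omega$ from these data. Families
with $\gamma_\zeta=0$ are the subject of \cite{May}. We give a direct local
argument which covers both cases.

Fix $x_0\in X$ and holomorphic coordinates $(q,p)$ on $\Sigma$, centered at
$x_0$, in which $X=\{p=0\}$. Let $X^c\subset\Sigma^c$ be the germs at $x_0$ of
the complexifications of the underlying real-analytic manifolds. Then
$(q,p,\bar q,\bar p)$ are holomorphic coordinates on $\Sigma^c$. The restrictions
$(z,\tilde z)$ of $(q,\bar q)$ are holomorphic coordinates on $X^c$. All our
forms extend holomorphically to these germs, and we keep the same notation for
the extensions.

First we change variables so as to remove $\gamma_\zeta$. The holomorphic form
$\omega_\zeta=\omega+d\gamma_\zeta$ on $X^c$ is nondegenerate for small $\zeta$.
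As in Moser's method, define a holomorphic vector field $V_\zeta$ and its flow
$\psi_\zeta$ in complex time by
\[
 \iota(V_\zeta)\omega_\zeta=-\p_\zeta\gamma_\zeta,\qquad
 \p_\zeta\psi_\zeta=V_\zeta\circ\psi_\zeta,\qquad \psi_0=\mathrm{id}.
\]
Then $\p_\zeta(\psi_\zeta^*\omega_\zeta)=0$. Regarding $\psi_\zeta$ as a map
$X^c\to\Sigma^c$, we obtain
\begin{equation}\label{E:linear}
 \psi_\zeta^*\Omega_\zeta=2\zeta\omega.
\end{equation}

The kernel of $\Omega_\zeta$ is a holomorphic foliation of $\Sigma^c$ of
codimension $2n$. For small $\zeta$ it is transverse to the slice
$\{\bar q=\bar p=0\}$. Let $\ell_\zeta:\Sigma^c\to\C^{2n}$ be the projection to
this slice along the leaves. Then $\ell_0=(q,p)$ and
$\Omega_\zeta=\ell_\zeta^*\Theta_\zeta$, where $\Theta_\zeta$ is a holomorphic
family of symplectic forms with $\Theta_0=\Omega$. Since $p$ vanishes on $X^c$,
we can write
\[
 \ell_\zeta\circ\psi_\zeta=(Q,\zeta P),\qquad Q(z,\tilde z,0)=z,
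\]
where $Q$ and $P$ are holomorphic in $(z,\tilde z,\zeta)$. Formula
(\ref{E:linear}) becomes
\begin{equation}\label{E:QP}
 (Q,\zeta P)^*\Theta_\zeta=2\zeta\omega.
\end{equation}
Take the $n$th exterior power, divide by $\zeta^n$, and set $\zeta=0$. This shows
that the Jacobian matrix $\mathcal J$ of $(Q,P)$ with respect to $(z,\tilde z)$
is invertible at $\zeta=0$.

Choose $r\in(0,1)$ and a polydisc around $x_0$ in $X^c$ so small that the
following holds for $|\zeta|\le2r$: all the above objects are defined, and
$(Q,P)$ is biholomorphic onto its image. Let $\mathcal W$ be the Banach space of
Laurent series
\[
 z(\zeta)=\sum_{m\in\mathbb Z}z_m\zeta^m,\qquad z_m\in\C^n,\qquad
 \|z\|=\sum_m|z_m|\,r^{-|m|}<\infty.
\]
A small element of $\mathcal W$ defines a {\it real curve} in $X^c$,
\[
 w(\zeta)=(z(\zeta),\tilde z(\zeta)),\qquad
 \tilde z(\zeta)=\overline{z(-1/\bar\zeta)},\qquad r\le|\zeta|\le1/r.
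\]
The conjugation of $X^c$ takes $w(\zeta)$ to $w(-1/\bar\zeta)$. We call $w$ a
{\it twistor line through} $y\in\Sigma$ if the map
\begin{equation}\label{E:line}
 \zeta\mapsto\ell_\zeta\psi_\zeta(w(\zeta))
\end{equation}
extends holomorphically from the circle $|\zeta|=r$ to the disc that it bounds,
and takes the value $(q(y),p(y))$ at $\zeta=0$. For $x\in X$, the constant curve
$x$ is a twistor line through $x$.

\begin{proposition}\label{P:lines}
Through each point $y\in\Sigma$ near $x_0$ there is a unique twistor line $w_y$
in a fixed small neighborhood of $0\in\mathcal W$. It depends real analytically
on $y$.
\end{proposition}

\begin{proof}
The series $\sum c_m\zeta^m$ with $\sum|c_m|r^m<\infty$ form a Banach algebra.
For small $z$, the components of $Q(w(\zeta),\zeta)$ and $P(w(\zeta),\zeta)$
belong to it and depend real analytically on $z\in\mathcal W$. Let the subscripts
$\le0$ and $<0$ denote the corresponding truncations of a Laurent series. Put
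\[
 \mathcal F(z)=\big(Q(w,\zeta)_{\le0},\ P(w,\zeta)_{<0}\big).
\]
The curve $w$ is a twistor line through $y$ exactly when
$\mathcal F(z)=(q(y),\,p(y)\zeta^{-1})$. By the inverse function theorem, it is
enough to show that $d\mathcal F$ is invertible at $0$.

The map $\dot z\mapsto(\dot z_0,\dot w_{<0})$ is an isomorphism of real Banach
spaces from $\mathcal W$ onto the target of $\mathcal F$, since the coefficients
of $\dot{\tilde z}_{<0}$ are, up to sign, the conjugates of $\dot z_m$ for $m>0$.
The matrix $\mathcal J=\mathcal J(0,0,\zeta)$ is holomorphic and invertible on
$|\zeta|<2r$. The negative part of $d\mathcal F(\dot z)$ is
$(\mathcal J\dot w_{<0})_{<0}$. This operator in $\dot w_{<0}$ has the inverse
$u\mapsto(\mathcal J^{-1}u)_{<0}$. Since $Q=z$ at $\zeta=0$, the remaining
component of $d\mathcal F(\dot z)$ is $\dot z_0$ plus a bounded linear function
of $\dot w_{<0}$. So $d\mathcal F$ is triangular with invertible diagonal blocks.
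\end{proof}

For fixed $\zeta$ with $r\le|\zeta|\le1/r$, let $\eta(\zeta)$ be the pull-back of
the holomorphic form $\omega$ under the map $y\mapsto w_y(\zeta)$. It is a closed
complex 2-form on $\Sigma$ near $x_0$. Its rank is at most $2n=\dim_\C X^c$. It
is holomorphic in $\zeta$ inside the annulus and continuous up to the boundary,
and
\[
 \eta(-1/\bar\zeta)=\overline{\eta(\zeta)},\qquad \eta(\zeta)|_X=\omega.
\]
By (\ref{E:QP}), on the circle $|\zeta|=r$ the form $2\zeta\eta(\zeta)$ is the
pull-back of $\Theta_\zeta$ under $y\mapsto\ell_\zeta\psi_\zeta(w_y(\zeta))$.
Therefore it extends holomorphically to the disc, with the value $\Omega$ at
$\zeta=0$. By reflection, $\eta$ is meromorphic on the Riemann sphere, with
simple poles at $0$ and $\infty$ only. It follows that
\begin{equation}\label{E:eta}
 2\zeta\eta(\zeta)=\Omega+2\zeta\omega_I-\zeta^2\bar\Omega,
\end{equation}
where $\omega_I$ is a closed real form with $\omega_I|_X=\omega$.

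The germ of $\omega_I$ at $x_0$ does not depend on the choices made. The flow
$\psi_\zeta$ is intrinsic. Two choices of $\ell_\zeta$ differ by a holomorphic
family of local biholomorphisms, so for small $r$ they define the same twistor
lines. To compare $r$ with a smaller radius $r'$, let
$(q_y(\zeta),p_y(\zeta))$ be the extension of (\ref{E:line}) to the disc. For $y$
close enough to $x_0$, the equation
\[
 (Q,P)(w,\zeta)=(q_y(\zeta),\,p_y(\zeta)/\zeta)
\]
continues $w_y$ to $r'/2\le|\zeta|\le r$. Reflection continues it on the other
side. The resulting curve tends to the constant curve as $y\to x_0$, so it is the
twistor line for $r'$ by Proposition \ref{P:lines}.

The same coordinates and radius serve for all $x\in X$ near $x_0$, and $w_x$ is
constant for such $x$. Hence the form (\ref{E:eta}) also represents the germs
constructed at these points. The germs thus make up a section over $X$ of the
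sheaf of 2-forms on $\Sigma$, and this section extends to a neighborhood of $X$.
Lemma \ref{L:hk} now yields the first part of the next theorem.

\begin{theorem}\label{T:twistor}
The data (\ref{E:data}) determine the germ along $X$ of a hyperk\"ahler extension
of $\omega$. Let $\phi$ be a biholomorphism between neighborhoods of $X$ which
fixes $X$ pointwise. Suppose that for some $\lambda$ with $|\lambda|=1$
\[
 \phi^*\Omega_{\lambda\zeta}=\lambda\Omega_\zeta,\qquad
 \gamma_{\lambda\zeta}=\gamma_\zeta.
\]
Then $\phi$ is an isometry.
\end{theorem}

\begin{proof}
Only the second part remains. The condition on $\gamma$ gives
$\psi_{\lambda\zeta}=\psi_\zeta$. The complexification of $\phi$ fixes $X^c$ and
maps the leaves of $\ker\Omega_\zeta$ to those of $\ker\Omega_{\lambda\zeta}$.
The rotation by $\lambda$ commutes with $\zeta\mapsto-1/\bar\zeta$. By uniqueness
of twistor lines, $w_{\phi(y)}(\lambda\zeta)=w_y(\zeta)$. So
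$\phi^*\eta(\lambda\zeta)=\eta(\zeta)$, and the constant term of this identity is
$\phi^*\omega_I=\omega_I$.
\end{proof}

\section{Hyperk\"ahler Symplectic Groupoids}

We return to a holomorphic symplectic groupoid $\Sigma$ over $(X,\sigma)$. Given
a solution of the Fundamental Equation, we evaluate the family (\ref{E:beta}) at
the opposite points $\zeta$ and $-\zeta$ and set
\begin{equation}\label{E:deform}
 \Omega_\zeta=\Omega+s^*\beta(\zeta)-t^*\beta(-\zeta).
\end{equation}
These forms are closed, and they have rank $2n$ by Lemma \ref{L:pair}. Since $X$
is Lagrangian and $s,t$ are the identity on it,
\[
 \Omega_\zeta|_X=2\zeta(\omega+d\gamma_\zeta)+\kappa(\zeta)-\kappa(-\zeta),
 \qquad \gamma_\zeta=\frac{a(\zeta)-a(-\zeta)}{2\zeta}.
\]
As $a=O(\zeta^2)$, the family $\gamma_\zeta$ is analytic and vanishes at
$\zeta=0$.

\begin{proposition}\label{P:even}
If the Fundamental Equation has a solution whose curvature is even in $\zeta$,
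then $\omega$ has a hyperk\"ahler extension to a neighborhood of $X$ in $\Sigma$.
The inversion is an isometry of this extension, and $X$ is totally geodesic.
\end{proposition}

\begin{proof}
For even $\kappa$ the family (\ref{E:deform}) satisfies (\ref{E:data}), so
Theorem \ref{T:twistor} gives an extension. Further,
$\gamma_{-\zeta}=\gamma_\zeta$ and
\[
 \epsilon^*\Omega_{-\zeta}=-\Omega+t^*\beta(-\zeta)-s^*\beta(\zeta)
 =-\Omega_\zeta.
\]
By the same theorem with $\lambda=-1$, the map $\epsilon$ is an isometry. Its
fixed locus is isotropic and contains $X$, so it coincides with $X$ near $X$.
The fixed locus of an isometry is totally geodesic.
\end{proof}

Theorems \ref{T:exist} and \ref{T:curv}, applied to each component of a compact
base, supply the solution required here. This gives the main result.

\begin{theorem}\label{T:main}
Let $\Sigma$ be a holomorphic symplectic groupoid, possibly local, over a compact
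holomorphic Poisson manifold $X$. Let $\omega$ be a real-analytic K\"ahler form
on $X$. Then a neighborhood of $X$ in $\Sigma$ carries a hyperk\"ahler structure
$(g,I,J,K)$ such that $I$ is the complex structure of $\Sigma$, the form
$\omega_J+i\omega_K$ is its holomorphic symplectic form, and
$\omega_I|_X=\omega$. The inversion is an isometry, and $X$ is totally geodesic.
\end{theorem}

{\it Remark.} Real analyticity of $\omega$ is necessary, because hyperk\"ahler
metrics are Ricci-flat and hence real analytic in holomorphic coordinates. It
does not restrict the K\"ahler class. Indeed, the Bott--Chern harmonic
representative of the class for a real-analytic Hermitian metric is real
analytic. It differs from a given K\"ahler form in the class by $i\p\bp u$, and
$u$ can be approximated in $C^2$ by real-analytic functions \cite{Gr}.

\medskip

Local holomorphic symplectic groupoids always exist \cite{LSX}, \cite{BX}, and
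the source map is a Poisson submersion. We obtain the following consequence.

\begin{corollary}\label{C:real}
Every compact holomorphic Poisson manifold of K\"ahler type is the image of a
hyperk\"ahler manifold under a holomorphic Poisson submersion which has a totally
geodesic complex Lagrangian section.
\end{corollary}

\section{The cotangent and symplectic cases}

If $\sigma=0$, then $a=\kappa=0$ solves (\ref{E:fund}) on any $X$. The groupoid
is $T^*X$, both $s$ and $t$ are the bundle projection, and
\[
 \Omega_\zeta=\Omega+2\zeta s^*\omega.
\]
Multiplication of the fibres by a number $\lambda$ with $|\lambda|=1$ satisfies
the hypotheses of Theorem \ref{T:twistor}. The extension is therefore invariant
under the circle action, and we recover the existence theorem of Feix and
Kaledin.

At the other extreme, let $X$ be compact and let $\sigma$ be the Poisson tensor
of a holomorphic symplectic form $\Omega_X$. The groupoid is $X\times X$, with
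$\Omega=s^*\Omega_X-t^*\Omega_X$ and with the diagonal as the set of units.
Suppose first that $\omega/2$ and $\Omega_X$ come from a hyperk\"ahler structure
on $X$. Then $\Omega_X+\zeta\omega-\zeta^2\bar\Omega_X$ has rank $n$, and
Lemma~\ref{L:rank} shows that the normalized solution is
\[
 a=0,\qquad \kappa=-\zeta^2\bar\Omega_X.
\]
So the curvature cannot be removed in general, and it disappears from
$\Omega_\zeta|_X$ only because it is even. Theorem \ref{T:main} does not require
$\omega$ to be Ricci-flat. Every real-analytic K\"ahler metric on $X$ is induced
on the diagonal by a hyperk\"ahler metric on a neighborhood of it.

\section{The Stein case}

Now let $X$ be arbitrary, and assume that $\omega=\p\bp k$ for a global
real-analytic function $k$. In this case the Fundamental Equation is solved by
applying a Hamiltonian gauge transformation to the trivial connection. Such
flows were used for a related purpose in \cite{Hit07} and \cite{Gu}. Define
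$f(\zeta)\in A^{0,1}$ by
\[
 \p_\zeta f=\bp k+\{f,k\},\qquad f(0)=0.
\]
By the Cauchy--Kovalevskaya theorem this problem has a unique analytic solution
near each point of $X\times\{0\}$. By uniqueness, these solutions form an
analytic family. The Jacobi identity gives
$\{f,\{f,k\}\}=\frac12\{\{f,f\},k\}$. Hence the curvature (\ref{E:bianchi})
satisfies
\[
 \p_\zeta\rho=\bp\{f,k\}+\{f,\bp k\}+\{f,\{f,k\}\}=\{\rho,k\}.
\]
Since $\rho(0)=0$, it vanishes identically. Thus $a=f-\zeta\bp k$ and $\kappa=0$
form a solution of (\ref{E:fund}), and Proposition \ref{P:even} applies.

\begin{theorem}\label{T:stein}
The conclusion of Theorem \ref{T:main} holds without compactness of $X$ if
$\omega$ has a global real-analytic potential. In particular, every holomorphic
symplectic groupoid over a Stein manifold is hyperk\"ahler near its units, and
Corollary \ref{C:real} holds for Stein Poisson manifolds.
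\end{theorem}

For the last sentence it suffices to embed $X$ in $\C^N$ and to restrict the flat
metric. The theorem applies, for example, to every Poisson structure on a smooth
affine variety, and so to the symplectic groupoids of all complex linear
algebraic Poisson groups.

\end{document}
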